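\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title{Uniqueness of the Hawking--Page saddles\\ in Bergshoeff--Hohm--Townsend massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hawking--Page diagrams of Bergshoeff--Hohm--Townsend massive gravity have been obtained by comparing a few known solutions. We prove that, with AdS$_3$ boundary conditions, there are no other smooth real Euclidean solutions to compare. For $m^2l^2>-\frac12$, every such solution with no source for the massive graviton is Einstein. No symmetry, topology or bound on the interior curvature is assumed, and for $m^2l^2\ge\frac12$ the source vanishes automatically. Consequently the torus phase diagram is exactly that of the $SL(2,\mathbb Z)$ family of black holes, there are no smooth torus wormholes, and BTZ is the only static black hole with nondegenerate horizons. At the endpoint $m^2l^2=-\frac12$, where hair exists, we prove that every saddle with positive hair is conformally flat and has the same action as an Einstein saddle.
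\end{abstract}

\tableofcontents

\section{Introduction}

Three-dimensional massive gravity theories add a propagating graviton to Einstein gravity while keeping AdS$_3$ and the BTZ black hole as solutions. They are therefore simple models for asking how local degrees of freedom affect holographic phase transitions. For topologically massive gravity this was studied in \cite{DZ}.

The parity-preserving model is that of Bergshoeff, Hohm and Townsend (BHT), also called new massive gravity (NMG) \cite{BHT1,BHT2}. Ghodrati and Naseh \cite{GN} drew its phase diagrams for the BTZ, warped BTZ and hairy black holes; see also \cite{Myung}. The BTZ and warped BTZ transition curves were then shown not to depend on the higher-derivative theory \cite{DDNZ,Zwikel}. For the hairy black holes and solitons of \cite{BHT2,OTT}, the action was computed in \cite{PTT} and found to be independent of the hair.

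All of these works compare solutions that were known beforehand. In Einstein gravity nothing is lost in this way, because the smooth saddles are classified \cite{MW}. The NMG equations are of fourth order, and an unknown solution carrying massive graviton hair could have a lower free energy. In four-dimensional quadratic gravity, the attempt to exclude such hair \cite{Nelson} ended with the discovery of non-Schwarzschild black holes \cite{LPPS}. In NMG, the closest uniqueness result we know concerns static axisymmetric metrics of Kerr--Schild form \cite{ABHJ}.

Here we show that the list of real AdS$_3$ saddles of NMG is complete whenever the massive graviton is strictly above the Breitenlohner--Freedman bound. Setting its source to zero forces the metric to be Einstein, at the full nonlinear level and for any topology. That a boundary condition may select the Einstein solutions of a fourth-order theory was proposed for conformal gravity in \cite{Maldacena}. We also treat the positive branch of hair at the bound itself, again without symmetry.

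The method goes back to Gursky and Viaclovsky \cite{GV}. They proved that on a closed three-manifold, a volume-constrained critical metric of $\int\sigma_2(\text{Schouten})$ with nonnegative critical value has constant curvature. We borrow their idea of using the constancy of $\sigma_2$ to control the cubic terms in an integral identity. A version for complete metrics with $R\ge0$ is in \cite{CMM}. Those results have no Einstein--Hilbert term and no conformal boundary. We include the first by a shift of the Schouten tensor, and the second by a growth estimate of Agmon type \cite{Agmon} which reaches exactly the exponent of the source.

Section \ref{sec:theory} rewrites the field equations. Section \ref{sec:unique} proves uniqueness for Euclidean saddles and for static black holes, and section \ref{sec:phase} gives the resulting phase diagram. Hairy black holes are treated in section \ref{sec:hair}. Section \ref{sec:concl} lists what remains open.

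\section{The Bergshoeff--Hohm--Townsend theory}\label{sec:theory}

We take the Euclidean action to be
\begin{equation}\label{action}
I=-\frac1{16\pi G_N}\int d^3x\sqrt g\,\Big[R-2\Lambda-\frac1{m^2}\Big(R_{ij}R^{ij}-\frac38R^2\Big)\Big]+I_\partial ,
\end{equation}
where $m^2\ne0$ may have either sign. This is the convention of \cite{OTT,PTT}, and the one in which the central charge used in \cite{GN} holds. The field equations are $G_{ij}+\Lambda g_{ij}-K_{ij}/m^2=0$, with \cite{BHT1}
\begin{equation}\label{K}
K_{ij}=\nabla^2R_{ij}-\tfrac14(\nabla_i\nabla_jR+g_{ij}\nabla^2R)-4R_{ik}R^k{}_j+\tfrac94RR_{ij}+\tfrac12g_{ij}\big(3R_{kl}R^{kl}-\tfrac{13}8R^2\big).
\end{equation}

For a symmetric tensor $X$, write
\[
\sigma_2(X)=\tfrac12\big[(\tr X)^2-|X|^2\big],\qquad \cof X=X^2-(\tr X)X+\sigma_2(X)\,g .
\]
Then $\tr\cof X=\sigma_2(X)$ and $X^{ij}(\cof X)_{ij}=3\det X$. Also, $\cof X=0$ exactly when $X$ has rank at most one.

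Let $S_{ij}=R_{ij}-\frac14Rg_{ij}$ be the Schouten tensor. The Bianchi identity reads $\nabla^jS_{ij}=\nabla_i\tr S$. Commuting derivatives in three dimensions gives
\[
\nabla^k\nabla_iS_{kj}=\nabla_i\nabla_j\tr S+3(S^2)_{ij}-|S|^2g_{ij}.
\]
Substituting $R_{ij}=S_{ij}+(\tr S)g_{ij}$ in \eqref{K} then yields the known form (see e.g.\ \cite{COS})
\begin{equation}\label{K2}
K_{ij}=\nabla^k(\nabla_kS_{ij}-\nabla_iS_{kj})-(\cof S)_{ij}.
\end{equation}

We now define
\begin{equation}
P_{ij}=m^2g_{ij}-S_{ij},\qquad C_{kij}=\nabla_kP_{ij}-\nabla_iP_{kj}.
\end{equation}
Up to sign $C$ is the Cotton tensor, and it is trace-free. Since $(\cof P)_{ij}=(\cof S)_{ij}+m^2G_{ij}+m^4g_{ij}$, the field equations become
\begin{equation}\label{eom}
\nabla^kC_{kij}=\mu^2g_{ij}-(\cof P)_{ij},\qquad \mu^2=m^2(m^2-\Lambda).
\end{equation}
A vacuum of curvature $-1/l^2$ has $P=\mu g$. We use this to fix the sign of $\mu$:
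\begin{equation}
\mu=m^2+\frac1{2l^2}.
\end{equation}
The central charge of this vacuum and the dimension of its massive graviton are \cite{BHT2}
\begin{equation}\label{c}
c=\frac{3l}{2G_N}\,\eta,\qquad \eta=1-\frac1{2m^2l^2},\qquad \Delta=1+l\sqrt\mu .
\end{equation}
The Breitenlohner--Freedman bound is $\mu\ge0$. It is saturated at the special point $m^2l^2=-\frac12$.

Finally, the boundary term is \cite{HT,GL,PTT}
\begin{equation}\label{bdy}
I_\partial=-\frac1{16\pi G_N}\oint\big[2\Theta+f^{\alpha\beta}\Theta_{\alpha\beta}-\hat f\,\Theta+B\big]dA,\qquad f_{ij}=-\frac2{m^2}S_{ij}.
\end{equation}
Here $\Theta_{\alpha\beta}$ is the extrinsic curvature with respect to the outward normal, $\Theta$ is its trace, and a hat denotes the trace over tangential directions. The counterterm is $B=-2\eta/l$ for generic couplings and $B=\hat f/l$ at the special point, where the two expressions agree on Einstein metrics.

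\section{Uniqueness of the AdS$_3$ solutions}\label{sec:unique}

\subsection{The boundary conditions}

Let $M$ be the interior of a compact, connected, oriented three-manifold $\overline M$ with boundary. Let $x$ be a smooth defining function, so that $x>0$ in $M$, while $x=0$ and $dx\neq0$ on the boundary. By a \emph{saddle} we mean a smooth Riemannian solution $g$ of \eqref{eom} on $M$ such that $\bar g=x^2g$ extends continuously to a metric on $\overline M$ and, for some $\alpha>0$,
\begin{equation}\label{AH}
l\,|d\log x|=1+O(x^\alpha),\qquad \big|R_{ij}+2g_{ij}/l^2\big|=O(x^\alpha).
\end{equation}
Norms are taken with $g$. The boundary may have any number of components, of any genus.

We split $P$ as
\begin{equation}
\lambda=\tr P=3m^2-\tfrac14R,\qquad E=P-\tfrac13\lambda g ,
\end{equation}
so that $-E$ is the traceless Ricci tensor. The two falloffs of the linearized massive graviton are $|E|\sim x^{\Delta}$ and $|E|\sim x^{2-\Delta}$, and the second is its source. We call a saddle \emph{unsourced} if
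\begin{equation}\label{nosource}
|E|=o(x^{2-\Delta}).
\end{equation}

For $m^2l^2\ge\frac12$ we have $\Delta\ge2$, so every saddle is unsourced. For any $\mu>0$, a saddle is also unsourced if $\bar g$ is $C^2$ up to the boundary. Indeed, the conformal transformation law
\begin{equation}\label{conf}
S=\bar S+\frac{\bar\nabla^2x}{x}-\frac{|dx|^2_{\bar g}}{2x^2}\,\bar g
\end{equation}
then gives $|E|=O(x)$. This includes the Brown--Henneaux conditions.

\subsection{The positivity conditions}

The trace of \eqref{eom} is $\sigma_2(P)=3\mu^2$, that is,
\begin{equation}\label{trace}
\frac{\lambda^2}{9}=\mu^2+\frac{|E|^2}{6}.
\end{equation}
Consider the current $J_k=C_{kij}P^{ij}=C_{kij}E^{ij}$. By \eqref{eom} and the antisymmetry of $C$ in its first two indices,
\begin{equation}\label{div}
\nabla^kJ_k=\tfrac12|C|^2+V,\qquad V=\mu^2\lambda-3\det P .
\end{equation}
The same antisymmetry gives $|n^kC_{kij}|^2\le\frac12|C|^2$ for a unit vector $n$. Hence
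\begin{equation}\label{J}
|J|\le\tfrac1{\sqrt2}\,|C|\,|E|.
\end{equation}

Expanding $\det P=\frac1{27}\lambda^3-\frac16\lambda|E|^2+\frac13\tr E^3$ and using \eqref{trace}, we find
\[
V=\tfrac13\lambda|E|^2-\tr E^3 .
\]
The eigenvalues of $E$ can be written as $\sqrt{2/3}\,|E|\cos(\vartheta+2\pi k/3)$ with $k=0,1,2$. Therefore $\tr E^3=|E|^3\cos(3\vartheta)/\sqrt6$, and wherever $\lambda>0$,
\begin{equation}\label{V}
V\ge w\,|E|^2,\qquad w=\sqrt{\mu^2+\frac{|E|^2}{6}}-\frac{|E|}{\sqrt6}\ \ge0 .
\end{equation}
If $\mu>0$ then $w>0$, however large $E$ is. The trace equation thus prevents the cubic term from overcoming the mass term.

We need one more inequality. Let $\chi$ be a compactly supported Lipschitz function. Multiply \eqref{div} by $\chi^2$ and integrate by parts. By \eqref{J},
\[
\int\chi^2\big(\tfrac12|C|^2+V\big)\le\sqrt2\int|\chi||\nabla\chi||C||E|\le\tfrac14\int\chi^2|C|^2+2\int|\nabla\chi|^2|E|^2 .
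\]
It follows that
\begin{equation}\label{cut}
\int\chi^2\big(\tfrac14|C|^2+V\big)\le2\int|\nabla\chi|^2|E|^2 .
\end{equation}

\subsection{Euclidean saddles}

\begin{theorem}\label{thm:main}
If $m^2l^2>-\frac12$, every unsourced saddle has constant curvature $-1/l^2$. If $m^2l^2\ge\frac12$, this holds for every saddle.
\end{theorem}

\begin{proof}
Here $\mu>0$, so \eqref{trace} shows that $\lambda$ never vanishes. Since $\lambda\to3\mu$ at infinity and $M$ is connected, $\lambda>0$ everywhere. Thus \eqref{V} holds on all of $M$, with $w>0$.

Put $\rho=-l\log x$ and
\[
F(s)=\int_{\rho\le s}\big(\tfrac12|C|^2+V\big)\ \ge0 .
\]
For large $s$ the set $\rho=s$ is a smooth closed surface. The divergence theorem, \eqref{J} and \eqref{V} give
\[
F(s)=\oint_{\rho=s}n^kJ_k\le\oint_{\rho=s}\frac{|C||E|}{\sqrt2}\le\oint_{\rho=s}\frac{\frac12|C|^2+V}{2\sqrt w}.
\]
On the other hand, the coarea formula gives
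\[
F'(s)=\oint_{\rho=s}\frac{\frac12|C|^2+V}{|\nabla\rho|}.
\]
By \eqref{AH}, $w=\mu+O(x^\alpha)$ and $|\nabla\rho|=1+O(x^\alpha)$. So there is a constant $k_1$ such that, for large $s$,
\[
F'(s)\ge\big(2\sqrt\mu-k_1e^{-\alpha s/l}\big)F(s).
\]
The error term is integrable and $F$ is nondecreasing. Hence either $F\equiv0$, or
\begin{equation}\label{lower}
F(s)\ge k_2\,e^{2\sqrt\mu\,s}\quad\text{for all large $s$, with $k_2>0$.}
\end{equation}

Now apply \eqref{cut} with $\chi=1$ for $\rho\le s$, decreasing linearly in $\rho$ to zero at $\rho=s+l$. The shell $s\le\rho\le s+l$ has volume $O(e^{2s/l})$. By \eqref{nosource},
\[
F(s)\le k_3\int_{s\le\rho\le s+l}|E|^2=o\big(e^{2s/l}\,e^{-2(2-\Delta)s/l}\big)=o\big(e^{2\sqrt\mu\,s}\big).
\]
This excludes \eqref{lower}, so $F\equiv0$. Since $w>0$, we get $E=0$. Then $\lambda=3\mu$ by \eqref{trace}, and $S=-g/(2l^2)$.
\end{proof}

The estimate \eqref{lower} shows more: a non-Einstein saddle must approach the boundary, in mean square, at least as slowly as the source mode.

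There is also a version without a conformal boundary. Consider a complete connected Riemannian solution with $m^2(m^2-\Lambda)>0$ and with $\lambda>0$ at one point. Suppose that $\int_{B_r}|E|^2=o(r^2)$ on geodesic balls. Taking $\chi$ in \eqref{cut} to fall linearly from $B_r$ to the edge of $B_{2r}$ gives $E=0$. This covers closed manifolds and manifolds with cusps.

\subsection{Static black holes}

A static spacetime whose horizons have different temperatures has no smooth Euclidean section, but the argument still applies to it. Let
\[
ds^2=-N^2dt^2+h
\]
be a solution on $\mathbb R\times\Sigma$. Here $\Sigma$ is a connected orientable surface with compact, possibly empty, boundary, and $N>0$ in its interior. We assume that each component of $\partial\Sigma$ is the bifurcation circle of a nondegenerate Killing horizon, across which the spacetime extends smoothly. We also assume that, outside a compact subset of $\Sigma$, the metric $N^2dt_E^2+h$ with periodic $t_E$ obeys the boundary conditions of an unsourced saddle. Axial symmetry is not assumed.

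\begin{theorem}\label{thm:static}
If $m^2l^2>-\frac12$, such a spacetime is global AdS$_3$ or the exterior of a single nonrotating BTZ black hole.
\end{theorem}

\begin{proof}
The metric $N^2dt_E^2+h$ solves \eqref{eom} away from the horizons. The static orthonormal frame on $t=0$ extends continuously to the bifurcation circles, so $P$ and $C$ have bounded components there. Continuation to $t_E$ changes these components only by phases, so $J$ is bounded near the horizons. A tube around a horizon has area tending to zero as it shrinks, because $N\to0$. The horizons therefore contribute no flux, and the proof of Theorem \ref{thm:main} gives constant curvature. This means that $h$ has curvature $-1/l^2$ and that $\nabla_\alpha\nabla_\beta N=Nh_{\alpha\beta}/l^2$.

Suppose $\partial\Sigma$ is empty. Since $N\to\infty$ at infinity, it has a minimum $N_0$. Along every geodesic from the minimum, $N=N_0\cosh(d/l)$, where $d$ is arclength. Thus $d$ is the distance from the minimum, all these geodesics minimize, and $\Sigma$ is the hyperbolic plane. This is AdS$_3$.

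Otherwise, choose a component of $\partial\Sigma$. The Hessian of $N$ vanishes on it, so it is a closed geodesic on which $|\nabla N|$ is a constant $\kappa>0$. Along each normal geodesic, $N=\kappa l\sinh(d/l)$ and $\nabla N$ remains tangent to the geodesic. These geodesics never return to $\partial\Sigma$. They are also disjoint, being integral curves of $\nabla N/|\nabla N|$. They therefore sweep out an isometric copy of the BTZ exterior slice. This copy is open and closed in $\Sigma$, so it is all of $\Sigma$.
\end{proof}

\section{Phase transitions of the AdS$_3$ solutions}\label{sec:phase}

\subsection{The free energies}

On a metric of curvature $-1/l^2$, the bulk integrand in \eqref{action} equals $-4\eta/l^2$. Since $f=g/(m^2l^2)$, the boundary integrand in \eqref{bdy} equals $\eta(2\Theta-2/l)$. Hence $I$ is $\eta$ times the Einstein action, in agreement with \cite{KL}. Together with Theorem \ref{thm:main}, this shows that for $\mu>0$ and any conformal boundary, \emph{the unsourced saddles of NMG and their actions are those of Einstein gravity with Newton constant $G_N/\eta$.}

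Now let the boundary be the flat torus $(t_E,\phi)\sim(t_E,\phi+2\pi)\sim(t_E+\beta,\phi+\theta)$, with modulus $\tau=(\theta+i\beta/l)/2\pi$. We use the classification in \cite[\S2.1--2.2]{MW}. A smooth complete hyperbolic three-manifold whose only end is this torus is one of the solid tori $M_{p,q}$. They are labelled by coprime pairs $\pm(p,q)$, and the cycle $p\tau+q$ is contractible. Their actions are
\begin{equation}\label{Ipq}
I_{p,q}=-\frac{\pi c}{6}\,\frac{\operatorname{Im}\tau}{|p\tau+q|^2},
\end{equation}
with $c$ now given by \eqref{c}. Thermal AdS$_3$ is $M_{0,1}$, and the BTZ black hole is $M_{1,0}$.

\subsection{Phase diagrams}

\begin{corollary}\label{cor}
Let $m^2l^2>\frac12$ or $-\frac12<m^2l^2<0$, so that $c>0$. Among all unsourced saddles with boundary torus $\tau$, the least action is attained exactly by those $M_{p,q}$ for which $p\tau+q$ is a shortest nonzero vector of the lattice $\mathbb Z+\tau\mathbb Z$.
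\end{corollary}

This follows from Theorem \ref{thm:main} and \eqref{Ipq}. The $SL(2,\mathbb Z)$ phase diagram of Einstein gravity \cite{MS,MW} is therefore the complete diagram of real saddles in NMG. At zero angular potential the shortest vector is $1$ or $\tau$. There is then exactly one transition, at $T=1/(2\pi l)$, and no hairy phase at any temperature.

The usual continuation $\theta=i\beta\Omega$ gives
\begin{equation}
G_{\rm AdS}=-\frac{c}{12\,l},\qquad G_{\rm BTZ}=-\frac{\pi^2c\,l\,T^2}{3(1-l^2\Omega^2)} .
\end{equation}
These are equal on the curve $4\pi^2l^2T^2+l^2\Omega^2=1$. As found in \cite{Zwikel}, the curve does not depend on $m$ at fixed $l$, so the shift of the transition with $m$ described in \cite{GN} does not occur.

For $0<m^2l^2<\frac12$ the central charge is negative. The actions \eqref{Ipq} are then positive and accumulate at zero, so no saddle has least action. Reversing the overall sign of \eqref{action} leaves the field equations unchanged and restores the diagram of Corollary \ref{cor}.

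Theorem \ref{thm:main} also excludes wormholes. The fundamental group of a conformally compact hyperbolic manifold contains no $\mathbb Z^2$, so any boundary torus is compressible. An irreducible orientable manifold with a compressible boundary torus is a solid torus. Hence, for $\mu>0$, no unsourced saddle connects a torus to another boundary component.

\section{Phase diagram of the hairy black holes}\label{sec:hair}

We now take $\mu=0$ and set $l=1$, so that $m^2=\Lambda=-\frac12$ and
\begin{equation}
\lambda=-\tfrac14(R+6),\qquad |E|^2=\tfrac23\lambda^2 .
\end{equation}
In this section $\bar g$ is assumed smooth on $\overline M$. This allows a term linear in $x$ in the boundary expansion, which is the relaxed falloff of \cite{OTT}. We choose $x$ so that $|dx|_{\bar g}=1$ near the boundary, which is possible for any representative of the boundary conformal class \cite{GrahamLee}. Then \eqref{conf} gives $P=-x^{-1}\bar\nabla^2x-\bar S$ there. As an endomorphism, $P$ is therefore smooth on $\overline M$, and
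\begin{equation}\label{Pfall}
|P|=O(x),\qquad |Pn|=O(x^2),
\end{equation}
where $n$ is the unit normal to the level sets of $x$.

Smooth saddles need no longer be Einstein. The static hairy black hole, with $g_{t_Et_E}=1/g_{rr}=r^2+br-4G_NM$, has $\lambda=b/2r$. Motivated by this, we say that a saddle has \emph{positive hair} if $R<-6$ in a neighbourhood of the conformal boundary. This places no condition on the interior.

\subsection{Classification of the saddles}

\begin{theorem}\label{thm:hair}
Let $m^2l^2=-\frac12$, and let $g$ be a saddle with smooth $\bar g$. Assume either that $g$ has positive hair or that $R\le-6$ everywhere. Then $C=0$, and $P$ is positive semidefinite of rank at most one. Near any point where $P\ne0$,
\begin{equation}\label{local}
g=h+\big(N_0-\zeta(\varphi)\big)^2d\varphi^2,\qquad \nabla^h_\alpha\nabla^h_\beta N_0=N_0\,h_{\alpha\beta},
\end{equation}
where $h$ is a $\varphi$-independent two-dimensional metric of curvature $-1$ and $\zeta>0$.
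\end{theorem}

\begin{proof}
\emph{Step 1: $C=0$ on $U=\{\lambda>0\}$.} On $U$ we have $V\ge0$ by \eqref{V}. In \eqref{cut} take $\chi=\psi(\rho)\,\xi(\lambda/\delta)$. Here $\xi$ rises linearly from $0$ to $1$ on $[1,2]$, and $\psi$ falls linearly from $1$ to $0$ on $[s,2s]$; both are constant elsewhere.

Since $|E|^2=\frac23\lambda^2$, the term in which the derivative hits $\xi$ is bounded by a constant times
\[
\int_{\{\delta<\lambda<2\delta\}}\psi^2|\nabla\lambda|^2 .
\]
At fixed $s$ this tends to zero with $\delta$, by dominated convergence. By \eqref{Pfall}, $\int_{s\le\rho\le2s}|E|^2=O(s)$, so the term containing $\nabla\psi$ is $O(1/s)$. Letting $\delta\to0$ and then $s\to\infty$ gives $C=0$ on $U$. Equation \eqref{eom} now gives $\cof P=0$ on $U$. So locally $P=\lambda\,\nu\otimes\nu$ for a unit vector $\nu$.

\emph{Step 2: the local form.} For $X,Y\perp\nu$, the equation $C=0$ says that $(\nabla_XP)(\nu,Y)=(\nabla_\nu P)(X,Y)$. This reduces to $\lambda\langle\nabla_X\nu,Y\rangle=0$. Thus $\nu^\perp$ is integrable, with totally geodesic leaves, and $g=h+N^2d\varphi^2$ with $\partial_\varphi h=0$.

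From $S=-\frac12g-P$, the leaves have curvature $-1$ and the planes containing $\nu$ have curvature $-1-\lambda$. The second statement reads
\[
\nabla^h_\alpha\nabla^h_\beta N=(1+\lambda)N\,h_{\alpha\beta}.
\]
Taking the divergence on a leaf shows that $\lambda N$ is constant on the leaf. We write $\lambda N=\zeta(\varphi)$ and $N_0=N+\zeta$, which gives \eqref{local}. Moreover, $u=1/\lambda=N/\zeta$ satisfies
\begin{equation}\label{u}
\nabla^h_\alpha\nabla^h_\beta u=(u+1)\,h_{\alpha\beta}.
\end{equation}

If $R\le-6$ everywhere, then $P=0$ outside $U$. So $C$ vanishes on $U$ and on the interior of its complement, hence everywhere, and we are done. It remains to show that positive hair implies $U=M$.

\emph{Step 3: the leaves.} Along a geodesic in a leaf, \eqref{u} gives $u''=u+1$. So $u$ stays finite at finite distance, and the geodesic cannot leave $U$. Since $M$ is complete, every leaf $L$ is complete.

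On $L$ the Hessian of $u$ is at least $h$, so $u$ has a unique minimum $u_0$. Along geodesics from the minimum, $u=(u_0+1)\cosh d-1$. Hence $L$ is a hyperbolic plane and $u$ increases without bound with the distance from its centre. In particular, $L\cap\{\lambda<\delta\}$ is nonempty and connected for every $\delta>0$.

\emph{Step 4: $U=M$.} Choose $x_0$ so that the collar $0<x\le x_0$ lies in $U$. Let $\delta>0$ be the minimum of $\lambda$ on $x=x_0$, and let $W$ be a component of $U$ that meets the collar.

For a leaf $L\subset W$, the connected set $L\cap\{\lambda<\delta\}$ does not meet $x=x_0$. It therefore lies entirely in $x<x_0$ or entirely in $x>x_0$. Each alternative defines an open subset of $W$. To see this, follow a geodesic in the leaf of a given point until $\lambda<\delta$, and use the continuous dependence of geodesics on their initial data. The first alternative occurs, because $\lambda\to0$ at the boundary. As $W$ is connected, it holds for every leaf in $W$.

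Consequently $\lambda\ge\delta$ on $W\cap\{x\ge x_0\}$. A boundary point of $W$ in $M$ would have $\lambda=0$ and $x>x_0$, which is impossible. So $W=M$.
\end{proof}

The class of such saddles is infinite-dimensional. For example,
\begin{equation}\label{example}
ds^2=dr^2+\sinh^2\!r\,d\vartheta^2+\big(\cosh r-\zeta(\varphi)\big)^2d\varphi^2
\end{equation}
has $C=0$ and $\cof P=0$, and is a saddle for any smooth periodic function $0<\zeta<1$. Constant $\zeta$ gives the Euclidean hairy black holes and solitons of \cite{OTT,PTT} on this branch. Conformally flat local solutions of this kind are known \cite{AA,BTTT,AKT}. What Theorem \ref{thm:hair} adds is that regularity and the boundary condition force conformal flatness.

\subsection{The free energies and phase diagram}

\begin{theorem}\label{thm:action}
For a saddle $g$ as in Theorem \ref{thm:hair}, the metric $\tilde g=g\big((1+P)\,\cdot\,,(1+P)\,\cdot\,\big)$ is an Einstein saddle with the same conformal boundary. The actions of $g$ and $\tilde g$, cut off at $x=\epsilon$, differ by $O(\epsilon^2)$.
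\end{theorem}

\begin{proof}
Let $e^a$ be an orthonormal coframe for $g$, and let $D$ be the covariant exterior derivative. Put $P^a=P^a{}_be^b$ and $\tilde e^a=e^a+P^a$. As $P\ge0$, the forms $\tilde e^a$ are an orthonormal coframe for $\tilde g$. The equation $C=0$ says that $D\tilde e^a=0$, so the two coframes have the same spin connection. Its curvature is
\[
R^{ab}=-e^a\wedge e^b-P^a\wedge e^b-e^a\wedge P^b=-\tilde e^a\wedge\tilde e^b ,
\]
because $P^a\wedge P^b=0$ when $P$ has rank at most one. Thus $\tilde g$ is hyperbolic. By \eqref{Pfall}, $x^2\tilde g$ is smooth on $\overline M$ and equals $\bar g$ on the boundary.

By the trace equation, the bulk integrand in \eqref{action} equals $2R-8\Lambda=-8(1+\lambda)$. Since $\det(1+P)=1+\lambda$, its integral is $-8\,{\rm Vol}(\tilde g)$. Inserting $f=-2g-4P$ in \eqref{bdy}, we obtain
\begin{equation}\label{Ig}
-16\pi G_NI[g]=-8\,{\rm Vol}(\tilde g)+4\oint\big(\Theta+\hat P\Theta-P^{\alpha\beta}\Theta_{\alpha\beta}\big)dA-4\oint(1+\hat P)\,dA .
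\end{equation}
We compare the two boundary integrals with $\oint\tilde\Theta\,d\tilde A$ and $\oint d\tilde A$. The surface $x=\epsilon$ has area $O(\epsilon^{-2})$.

For the last integral, use $d\tilde A=\det(1+P)\,|(1+P)^{-1}n|\,dA$ and $(1+P)^{-1}=1-P/(1+\lambda)$. These give
\[
(d\tilde A/dA)^2=(1+\hat P)^2+|Pn|^2-P_{nn}^2=(1+\hat P)^2+O(\epsilon^4).
\]
So $\oint(1+\hat P)\,dA=\oint d\tilde A+O(\epsilon^2)$.

For the other integral, define for any unit vector field $v^a$ along the surface
\[
\Phi(v)=\oint\varepsilon_{abc}\,v^a\,Dv^b\wedge\tilde e^c .
\]
Then $\Phi(n)$ is the first boundary integral in \eqref{Ig}. The unit normal of $\tilde g$ has frame components $\tilde n=(1+P)^{-1}n/|(1+P)^{-1}n|$, and $\Phi(\tilde n)=\oint\tilde\Theta\,d\tilde A$. By \eqref{Pfall}, $|n-\tilde n|=O(\epsilon^2)$.

Join $n$ to $\tilde n$ by the normalized linear interpolation $v_t$, for which $Dv_t$ is bounded. Integrating by parts with $D\tilde e^a=0$ gives
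\[
\frac{d}{dt}\Phi(v_t)=2\oint\varepsilon_{abc}\,\dot v_t^a\,Dv_t^b\wedge\tilde e^c .
\]
Both $\dot v_t$ and $Dv_t$ are orthogonal to $v_t$, so only the component $v_{t\,c}\,\tilde e^c$ contributes. On the surface $\tilde n_c\tilde e^c=0$, so this component is $O(\epsilon^2)$. Since also $\dot v_t=O(\epsilon^2)$, we get $\Phi(n)-\Phi(\tilde n)=O(\epsilon^2)$. Altogether,
\[
-16\pi G_NI[g]=-8\,{\rm Vol}(\tilde g)+4\oint(\tilde\Theta-1)\,d\tilde A+O(\epsilon^2).
\]
The right-hand side is $-16\pi G_NI[\tilde g]+O(\epsilon^2)$, as $\eta=2$.
\end{proof}

The surface $x=\epsilon$ lies within distance $O(\epsilon)$ of the Fefferman--Graham cutoff of $\tilde g$ with the same boundary metric. A normal displacement $y$ changes the Einstein action by a multiple of $\oint y\,(2\det\tilde\Theta-\tilde\Theta)\,d\tilde A$. The principal curvatures of the intermediate surfaces are $1+O(\epsilon^2)$, so the total change is $O(\epsilon)$ and disappears in the limit.

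For a flat boundary torus, every saddle covered by Theorem \ref{thm:hair} therefore has one of the actions \eqref{Ipq}, with $c=3l/G_N$. Positive hair makes the phases degenerate, but it neither adds a phase nor moves a phase boundary. This extends the hair-independence found in \cite{PTT} for one explicit family, which differs from the $b$-dependent free energy of \cite{GN}, to all saddles with positive hair. The proof of Theorem \ref{thm:action} uses only $C=0$ and $1+P>0$, so it also covers the known black holes with $b<0$.

\section{Conclusion}\label{sec:concl}

Above the Breitenlohner--Freedman bound, the smooth unsourced real saddles of BHT gravity are exactly those of Einstein gravity. The Hawking--Page diagram, previously a comparison between chosen solutions, is thus complete among these saddles, and static black holes are unique. At the bound, the saddles with positive hair form an infinite-dimensional class, and each has the action of an Einstein saddle.

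Several questions are not settled here. The positivity \eqref{V} uses Riemannian signature, so our theorems apply to real $\theta$, and the curve for real $\Omega$ is obtained by continuation. We have not excluded complex saddles, or rotating Lorentzian black holes with no real Euclidean section. Non-Einstein solutions with no such section do exist, for example the AdS waves of \cite{ABGH}. At the special point we have not classified saddles whose hair is negative or changes sign. Warped and Lifshitz boundary conditions are outside our analysis. Finally, our results are classical: the massive graviton is a ghost when $c>0$ and $\mu>0$ \cite{BHT2}, and we make no claim about fluctuations around the saddles.

\end{document}
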